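\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ptl}{\partial}

\begin{document}

\begin{frontmatter}

\title{$H^m$-Solutions of the Upper Convected Maxwell Equations with Degenerate Stress: a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic Cauchy problem for the incompressible upper convected Maxwell fluid. Local existence has been known when the initial elastic stress $T_0$ is positive definite and, at infinite Weissenberg number, when it has a smooth factorization $T_0=CC^*$. We settle the general case. For $T_0\in H^{m+1}$ with $m>d/2+3$, the problem is locally solvable for every divergence-free initial velocity in $H^m$ if and only if $T_0$ is nonnegative. Nothing is assumed about the rank or the zero set of $T_0$. As an application, we justify the joint limit of infinite Weissenberg number and vanishing solvent viscosity for nonnegative initial stresses.
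\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\Td=(\R/2\pi\mathbb{Z})^d$ with $d\ge2$, and let $\kappa,\mu,\nu$ be nonnegative constants. We study the system
\begin{align}
&\ptl_tu+u\cdot\nabla u+\nabla p=\dv T+\nu\Delta u,\qquad \dv u=0,\label{eq:u}\\
&\ptl_tT+u\cdot\nabla T=(\nabla u)T+T(\nabla u)^*-\kappa T+\mu I\label{eq:T}
\end{align}
on $\Td$, with the initial condition
\begin{equation}\label{eq:0}
u(0)=u_0,\qquad T(0)=T_0.
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and a symmetric matrix $T$, the elastic stress. Our convention is $(\nabla u)^{ij}=\ptl_ju^i$, and $*$ denotes transposition.

For $\nu=0$ these equations describe the upper convected Maxwell fluid, and for $\nu>0$ the Oldroyd-B fluid. If $\lambda$ is the relaxation time and $\eta$ the polymer viscosity, then $\kappa=1/\lambda$, $\mu=\eta/\lambda^2$, and $T-(\eta/\lambda)I$ is the usual extra stress. The case $\kappa=\mu=\nu=0$ is the limit of infinite Weissenberg number. It contains neo-Hookean elastodynamics and, for $T=b\otimes b$, ideal magnetohydrodynamics (see \cite{OP}).

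For $\nu>0$ local solvability is classical and needs no sign condition on $T_0$; see \cite{GS,CM}. For $\nu=0$ the sign matters. With frozen coefficients, a shear wave with wave vector $\xi$ has squared frequency $T\xi\cdot\xi$ to leading order. A negative eigenvalue of $T$ therefore produces a short wave instability, as analysed by Rutkevich \cite{Ru} and by Joseph, Renardy and Saut \cite{JRS}. In the \emph{strictly positive} case
\begin{equation}\label{strict}
T_0\ge\delta I\quad\text{for some }\delta>0,
\end{equation}
the local theory is well developed, also in bounded domains; see Renardy \cite{Re}.

Frozen coefficients do not decide the \emph{degenerate} case
\begin{equation}\label{deg}
T_0\ge0.
\end{equation}
Indeed, Colombini and Spagnolo \cite{CS} showed that even $v_{tt}=a(t)v_{xx}$ can be ill posed in $C^\infty$ for a smooth $a\ge0$. The closest result that we know is due to Wang and Renardy \cite{WR}. They proved local well-posedness of the initial-boundary value problem at infinite Weissenberg number under the factorization condition
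\begin{equation}\label{fact}
T_0=CC^*\quad\text{with a sufficiently smooth matrix field }C,
\end{equation}
which allows one to treat the columns of $C$ like magnetic fields.

Condition \eqref{fact} is strictly stronger than \eqref{deg}, even for analytic data. Choi \cite{Ch} proved that the biquadratic form
\[
B(y;\xi)=\sum_{i=1}^3y_i^2\xi_i^2-2\sum_{i<j}y_iy_j\xi_i\xi_j+2\big(y_1^2\xi_2^2+y_2^2\xi_3^2+y_3^2\xi_1^2\big)
\]
is nonnegative and is not a sum of squares of bilinear forms. Define a stress on $\mathbb{T}^3$ by
\begin{equation}\label{choi}
T_0(x)\xi\cdot\xi=B(\sin x_1,\sin x_2,\sin x_3;\xi).
\end{equation}
Suppose that $T_0=CC^*$ with a $3\times n$ matrix $C$ which is differentiable at $0$. Then $C(0)=0$, and comparison of the quadratic terms gives $B(y;\xi)=|(y\cdot\nabla C(0))^*\xi|^2$, which is impossible. To our knowledge, it has remained open whether the Cauchy problem can be solved under \eqref{deg} alone.

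We prove that \eqref{deg} is sufficient and that, for $\nu=0$, it is also necessary (Theorem \ref{thm:main} and Corollary \ref{cor:iff}). Our main tool is the inequality of Oleinik for nonnegative matrix functions \cite{OR}. Its use for absorbing the leading commutator in a Sobolev estimate is a known technique: see \cite{Ol} for weakly hyperbolic equations, and \cite{KR,DTZ} for degenerate forward and backward stochastic parabolic equations. The direct analogue of that technique for our system would be to estimate
\[
\int\big(|D^\alpha\dv T|^2+T^{jl}\,\ptl_jD^\alpha u\cdot\ptl_lD^\alpha u\big)\,dx .
\]
The time derivative of this quantity contains a pressure term of top order, and also the term $\mu\int|\nabla D^\alpha u|^2dx$, which the quantity does not control where $T$ degenerates. We work instead with
\begin{equation}\label{idea}
\int|D^\alpha u|^2dx+\big\la D^\alpha\dv T,\,(1-L)^{-1}D^\alpha\dv T\big\ra,\qquad L=\dv(T\nabla\,\cdot\,).
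\end{equation}
Then the pressure drops out, the transport and stretching of $T$ cancel exactly in the derivative of the resolvent, and the term with $\mu$ has the favourable sign. The last effect is akin to Oleinik's treatment in \cite{Ol} of coefficients that increase in time. The commutators must now be estimated in a dual norm, and for this we prove a dual form of Oleinik's inequality (Lemma \ref{lem:dual}).

Two limitations should be stated. We do not treat domains with boundary. Also, we make no claim that the threshold $m>d/2+3$ is optimal.

Section 2 contains the notation and the main theorem. Section 3 derives the theorem from three lemmas. Section 4 applies it to the high Weissenberg number limit. The three lemmas are proved in Sections 5 and 6.

\section{Preliminaries and the main result}

Repeated indices are summed, and integrals are taken over $\Td$. We use the following notation.

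$\bullet$ $H^s=H^s(\Td)$ has the norm $\|\cdot\|_s$, and $H^s_\sigma$ is its subspace of divergence-free vector fields. We normalize $\|w\|_1^2=\|w\|_0^2+\|\nabla w\|_0^2$ and take $\|\cdot\|_{-1}$ to be the dual norm. The bracket $\la\cdot,\cdot\ra$ is the bilinear $L^2$ pairing.

$\bullet$ For a bounded matrix field $T\ge0$, a function $w$ and a distribution $f$, set
\[
\|w\|_T^2=\int\big(w^2+T\nabla w\cdot\nabla w\big)\,dx,\qquad
[f]_T^2=\sup_{w\in C^\infty}\big\{2\la f,w\ra-\|w\|_T^2\big\}.
\]
Thus $[f]_T\in[0,\infty]$ is the norm dual to $\|\cdot\|_T$. For vectors and matrices, the squares of these norms are summed over the components.

$\bullet$ For an integer $m\ge1$, the energy of a pair $(u,T)$ with $T\ge0$ is
\[
E_m(u,T)=1+\|u\|_m^2+\|T\|_{m-1}^2+\sum_{|\alpha|=m}\big([D^\alpha T]_T^2+[D^\alpha\dv T]_T^2\big).
\]

$\bullet$ $K(u,T)=\|u\|_{W^{3,\infty}}+\|T\|_{W^{2,\infty}}$.

\medskip
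We fix an integer $m>d/2+3$ and a number $M>0$, and we always assume $\mu\le M$. By Sobolev's theorem, $K\le CE_m^{1/2}$. Our hypotheses on the data are the following.

\medskip
(\textbf{P}) (\emph{positivity}) $T_0(x)\xi\cdot\xi\ge0$ for all $x\in\Td$ and $\xi\in\R^d$.

\medskip
(\textbf{E}$_m$) (\emph{finite energy}) $u_0\in H^m_\sigma$, $T_0\in H^{m-1}$ and $E_m(u_0,T_0)<\infty$.

\begin{defn}\label{def:sol}
A \emph{solution} on $[0,t_1]$ is a pair $(u,T)$, with $T$ symmetric, such that
\[
u\in L^\infty(0,t_1;H^m_\sigma),\qquad T,\ \dv T\in L^\infty(0,t_1;H^{m-1}),
\]
equations \eqref{eq:u}--\eqref{eq:T} hold in the sense of distributions for some $p$, and \eqref{eq:0} holds.
\end{defn}

By the equations, every solution is Lipschitz in time with values in $H^{m-2}$. In particular \eqref{eq:0} makes sense, and $u$ and $T$ are Lipschitz in $(t,x)$.

\begin{rmk}\label{rmk:data}
Let $u_0\in H^m_\sigma$. Condition (\textbf{E}$_m$) holds in each of the following cases.
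\begin{itemize}
\item[(a)] $T_0\in H^{m+1}$ and $T_0\ge0$. This follows from $[f]_T\le\|f\|_0$.
\item[(b)] $T_0\in H^m$ satisfies \eqref{strict}. Then $[f]_{T_0}\le C_\delta\|f\|_{-1}$.
\item[(c)] $T_0=\sum_{k=1}^nb_k\otimes b_k$ with $b_k\in H^m_\sigma$. For $|\alpha|=m$, the field $D^\alpha\dv T_0$ equals $\sum_kb_k\cdot\nabla D^\alpha b_k$ up to a term in $L^2$. One integrates by parts and uses $|b_k\cdot\nabla w|^2\le T_0\nabla w\cdot\nabla w$.
\end{itemize}
\end{rmk}

Our main result is the following.

\begin{thm}\label{thm:main}
\emph{(i)} Assume \emph{(\textbf{P})} and \emph{(\textbf{E}$_m$)}, and let $E_m(u_0,T_0)\le A$. There are $t_0\in(0,1]$ and $C$, depending only on $d,m,M$ and $A$, such that \eqref{eq:u}--\eqref{eq:0} has a unique solution on $[0,t_0]$. It satisfies $T\ge0$ and
\begin{equation}\label{est:main}
\sup_{t\le t_0}E_m(u(t),T(t))\le C.
\end{equation}
If $E_n(u_0,T_0)<\infty$ for an integer $n>m$, then $E_n(u(t),T(t))$ is bounded on the same interval. If $(\tilde u,\tilde T)$ is the solution for a second set of data and parameters satisfying the same hypotheses, then
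\begin{multline}\label{est:stab}
\sup_{t\le t_0}\big(\|u-\tilde u\|_0+\|T-\tilde T\|_{-1}\big)\\
\le C\big(\|u_0-\tilde u_0\|_0+\|T_0-\tilde T_0\|_1+|\kappa-\tilde\kappa|+|\mu-\tilde\mu|+|\nu-\tilde\nu|\big).
\end{multline}

\emph{(ii)} Let $\nu=0$, and let $T_0\in H^{m+1}$ be a symmetric matrix field that violates \emph{(\textbf{P})}. Then the velocities $u_0$ for which \eqref{eq:u}--\eqref{eq:0} has a solution on some interval $[0,t_1]$, $t_1>0$, form a set of first category in $H^m_\sigma$.
\end{thm}

By \eqref{est:main}, conditions (\textbf{P}) and (\textbf{E}$_m$) are propagated with no loss of derivatives. The theorem is proved in Section 3. We first record two consequences.

\begin{cor}\label{cor:iff}
Let $\nu=0$ and let $T_0\in H^{m+1}$ be symmetric. Problem \eqref{eq:u}--\eqref{eq:0} has a local solution for every $u_0\in H^m_\sigma$ if and only if $T_0\ge0$.
\end{cor}

\begin{proof}
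Sufficiency follows from part (i) and Remark \ref{rmk:data}(a). Necessity follows from part (ii) and Baire's theorem.
\end{proof}

\begin{cor}
If $u_0$ and $T_0$ are $C^\infty$, $\dv u_0=0$ and $T_0\ge0$, then the solution belongs to $C^\infty([0,t_0]\times\Td)$. This applies in particular to the stress \eqref{choi}.
\end{cor}

\begin{proof}
All the energies $E_n$ are bounded on $[0,t_0]$, and the equations give the regularity in time.
\end{proof}

\begin{rmk}
The extra derivative of $T_0$ in Remark \ref{rmk:data}(a) is needed for the bound \eqref{est:main}. Let $\kappa=\mu=\nu=0$ and $2<s<m+1$. For $N\in\mathbb{N}$ put $a=N^{-s}$ and $\theta=\sqrt a\,Nt$. Then
\[
u=\sqrt a\,\sin\theta\,\cos(Nx_1)\,e_2,\qquad T=a\,q\otimes q,\qquad q=e_1+\cos\theta\,\sin(Nx_1)\,e_2,
\]
is a solution with $p=0$. Here $u_0=0$ and $\|T_0\|_s$ is bounded in $N$. For each $t>0$, however, $\|u(t)\|_m$ is of order $tN^{m+1-s}$ as $N\to\infty$.
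\end{rmk}

\section{Proof of Theorem \ref{thm:main}}

We introduce the elastic force as an additional unknown, and write
\[
F^i=\ptl_jT^{ij},\qquad D_t=\ptl_t+u\cdot\nabla,\qquad Lw=\ptl_j(T^{jl}\ptl_lw).
\]
Take the divergence of \eqref{eq:T}. The transport term gives $u\cdot\nabla F^i+\ptl_ju^l\,\ptl_lT^{ij}$. Since $\dv u=0$, the stretching terms give $Lu^i+\ptl_jT^{il}\,\ptl_lu^j$. The two last summands are equal, so
\begin{equation}\label{eq:F}
D_tu+\nabla p=F+\nu\Delta u,\qquad (D_t+\kappa)F=Lu .
\end{equation}
This is a form of the wave equation that underlies \cite{JRS}.

Let $J_\eps$ be convolution with a smooth, even, nonnegative mollifier at scale $\eps$. We begin with elementary properties of the dual norm.

\begin{lem}\label{lem:norm}
Let $T\ge0$ be Lipschitz. Then:
\begin{itemize}
\item[\emph{(a)}] $(1+\|T\|_{L^\infty})^{-1/2}\|f\|_{-1}\le[f]_T\le\|f\|_0$;
\item[\emph{(b)}] $[\phi f]_T\le C(1+\|T\|_{L^\infty})^{1/2}\|\phi\|_{W^{1,\infty}}[f]_T$;
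\item[\emph{(c)}] $[T^{jl}\ptl_lv]_T\le C\big(\|T\|_{L^\infty}^{1/2}+\|\dv T\|_{L^\infty}\big)\|v\|_0$ for each $j$;
\item[\emph{(d)}] $[J_\eps f]_{J_\eps T+\eps I}\le[f]_T$;
\item[\emph{(e)}] if $f_k\to f$ as distributions and $0\le T_k\to T$ uniformly, then $[f]_T\le\liminf_k[f_k]_{T_k}$.
\end{itemize}
\end{lem}

\begin{proof}
Assertion (a) is dual to $\|w\|_0\le\|w\|_T\le(1+\|T\|_{L^\infty})^{1/2}\|w\|_1$. It also shows that test functions in $H^1$ may be used when $[f]_T<\infty$. Assertion (b) is dual to the corresponding bound for $\|\phi w\|_T$, which follows from the product rule. For (c), integrate by parts and use $|T\nabla w|^2\le\|T\|_{L^\infty}T\nabla w\cdot\nabla w$. For (d), apply Jensen's inequality to the convex function $\xi\mapsto T(x)\xi\cdot\xi$ and integrate in $x$; this gives $\|J_\eps w\|_T\le\|w\|_{J_\eps T}$. Finally, (e) holds because $[f]_T^2$ is a supremum of continuous functions of $(f,T)$.
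\end{proof}

Since $F$ has mean zero, (a) implies
\begin{equation}\label{est:F}
\|F\|_{n-1}^2\le C(1+\|T\|_{L^\infty})\,E_n(u,T).
\end{equation}

The theorem rests on the next three lemmas. The letter $\Phi$ stands for nondecreasing positive functions that may change from line to line. They depend only on $d$, $M$ and the Sobolev index under consideration, and not on $\kappa$, $\nu$ or a lower bound for $T$.

\begin{lem}\label{lem:energy}
Let $(u,T)$ be a $C^\infty$ solution with $T$ positive definite. For every integer $n\ge m$,
\[
\frac{d}{dt}E_n(u,T)\le\Phi\big(K(u,T)\big)\,E_n(u,T).
\]
\end{lem}

\begin{lem}\label{lem:stab}
For $i=1,2$, let $(u_i,T_i)$ be a solution on $[0,t_1]\subset[0,1]$ with parameters $\kappa_i,\mu_i,\nu_i$ and with $K(u_i,T_i)\le K_0$. Assume that $(u_1,T_1)$ is $C^\infty$ and that $T_1$ is positive definite. Then \eqref{est:stab} holds for these two solutions on $[0,t_1]$, with $C=\Phi(K_0)$.
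\end{lem}

\begin{lem}\label{lem:packet}
Let $\nu=0$, and let $T_0\in H^{m+1}$ violate \emph{(\textbf{P})}. There are bounded linear maps $\ell_N:H^m_\sigma\to\mathbb{C}$ with $\|\ell_N\|\to\infty$ such that $\sup_N|\ell_N(u_0)|<\infty$ whenever \eqref{eq:u}--\eqref{eq:0} has a solution on some interval.
\end{lem}

Lemmas \ref{lem:energy} and \ref{lem:stab} are proved in Section 5, and Lemma \ref{lem:packet} in Section 6. We approximate by viscous flows, for which we recall the classical theory (cf.\ \cite{GS,CM}).

\begin{lem}\label{lem:visc}
Let $\nu>0$. Let $u_0,T_0$ be $C^\infty$, with $\dv u_0=0$ and $T_0$ positive definite. Then \eqref{eq:u}--\eqref{eq:0} has a $C^\infty$ solution, which can be continued as long as $K(u,T)$ is bounded. The matrix $T$ remains positive definite.
\end{lem}

\begin{proof}
Put $X_k=1+\|u\|_k^2+\|T\|_k^2$. In the $H^k$ estimate, the terms that contain $k+1$ derivatives are bounded by $C(1+\|T\|_{L^\infty})\|T\|_k\|\nabla u\|_k$, and the viscosity absorbs them. The usual product and commutator estimates then give
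\[
X_k'+\nu\|\nabla u\|_k^2\le C_{k,\nu,M}\big(1+\|u\|_{W^{1,\infty}}+\|T\|_{W^{1,\infty}}\big)^2X_k
\]
for every $k$, also for the Fourier--Galerkin approximations. Existence and continuation follow in the standard way. Along a particle path, let $G(t,s)$ solve $\ptl_tG=(\nabla u)G$ with $G(s,s)=I$. Then
\[
T(t)=e^{-\kappa t}G(t,0)T_0G(t,0)^*+\mu\int_0^te^{-\kappa(t-s)}G(t,s)G(t,s)^*\,ds,
\]
which is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} For $0<\eps\le1$, let $(u^\eps,T^\eps)$ be the solution given by Lemma \ref{lem:visc} with viscosity $\nu+\eps$ and data $(J_\eps u_0,\,J_\eps T_0+\eps I)$. By Lemma \ref{lem:norm}(d), the energy $E_n$ of these data is at most $C_nE_n(u_0,T_0)$ for every $n\ge m$.

Since $K\le CE_m^{1/2}$, Lemma \ref{lem:energy} yields a time $t_0\in(0,1]$, depending only on $d,m,M,A$, up to which $E_m(u^\eps,T^\eps)\le2C_mA$. Hence the approximations exist on $[0,t_0]$, and $K(u^\eps,T^\eps)$ is bounded there uniformly in $\eps$. A second application of Lemma \ref{lem:energy} bounds $E_n(u^\eps,T^\eps)$ on $[0,t_0]$, uniformly in $\eps$, whenever $E_n(u_0,T_0)$ is finite.

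By Lemma \ref{lem:stab}, the family $(u^\eps,T^\eps)$ is Cauchy in $C([0,t_0];H^0\times H^{-1})$ as $\eps\downarrow0$. By interpolation it converges in $C([0,t_0];H^s\times H^{s-1})$ for every $s<m$. The limit $(u,T)$ satisfies the equations and the initial condition, and $T\ge0$. Lemma \ref{lem:norm}(e) transfers the bounds for $E_m$ and $E_n$ to the limit at each time. In view of \eqref{est:F}, the limit is a solution in the sense of Definition \ref{def:sol}.

\medskip
\noindent\emph{Uniqueness and stability.} Apply Lemma \ref{lem:stab} with $(u_1,T_1)=(u^\eps,T^\eps)$ and with an arbitrary solution as $(u_2,T_2)$, and let $\eps\downarrow0$. If the second solution has the same data and parameters, we find that it equals $(u,T)$. If it is $(\tilde u,\tilde T)$, we obtain \eqref{est:stab}.

\medskip
\noindent\emph{Necessity.} The maps $\ell_N$ of Lemma \ref{lem:packet} are not uniformly bounded. By the Banach--Steinhaus theorem, the set $\{u_0:\sup_N|\ell_N(u_0)|<\infty\}$ is of first category in $H^m_\sigma$. It contains every initial velocity that admits a solution, which proves (ii).
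\end{proof}

\section{Application: the high Weissenberg number limit}

In terms of the extra stress $S$, the Oldroyd-B model consists of \eqref{eq:u}, with $S$ in place of $T$, and the constitutive law
\begin{equation}\label{eq:S}
D_tS-(\nabla u)S-S(\nabla u)^*+\frac1\lambda S=\frac\eta\lambda\big(\nabla u+(\nabla u)^*\big).
\end{equation}
We fix $\eta>0$ and the initial data $(u_0,S_0)$, and let $\lambda\to\infty$ and $\nu\to0$. The lower bound $\eta/\lambda$ for the initial elastic stress disappears in this limit, and so does the viscous smoothing. Theorem \ref{thm:main} uses neither.

\begin{prop}
Let $u_0\in H^m_\sigma$, and let $S_0\in H^{m+1}$ be nonnegative. There is $t_0>0$ such that, for all $\lambda\ge1$ and $\nu\in[0,1]$, the Oldroyd-B model has a unique solution $(u^{\lambda,\nu},S^{\lambda,\nu})$ on $[0,t_0]$ with these data. Let $(u,T)$ solve \eqref{eq:u}--\eqref{eq:0} with $\kappa=\mu=\nu=0$ and $T_0=S_0$. Then, for $0\le s\le m$,
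\[
\sup_{t\le t_0}\big(\|u^{\lambda,\nu}-u\|_s+\|S^{\lambda,\nu}-T\|_{s-1}\big)\le C\,(\lambda^{-1}+\nu)^{1-s/m},
\]
where $C$ does not depend on $\lambda$ or $\nu$.
\end{prop}

\begin{proof}
The field $S$ solves \eqref{eq:S} if and only if $S+(\eta/\lambda)I$ solves \eqref{eq:T} with $\kappa=1/\lambda$ and $\mu=\eta/\lambda^2$. The data $S_0+(\eta/\lambda)I$ are nonnegative and bounded in $H^{m+1}$. Hence Theorem \ref{thm:main}(i), with $M=\eta$, gives a common existence time. The case $s=0$ follows from \eqref{est:stab}, the case $s=m$ from \eqref{est:main}, and the others by interpolation.
\end{proof}

\section{Proofs of Lemmas \ref{lem:energy} and \ref{lem:stab}}

We start with the derivative of the dual norm along a solution.

\begin{lem}\label{lem:dt}
Let $(u,T)$ be a $C^\infty$ solution with $T$ positive definite. Let $f$ be a scalar function, bounded in time with values in $H^1$ and Lipschitz in time with values in $L^2$. Put $g=(D_t+\kappa)f$ and $w=(1-L)^{-1}f$. Then $[f]_T=\|w\|_T$ and, for almost every $t$,
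\[
\frac12\frac{d}{dt}[f]_T^2\le\la g,w\ra .
\]
\end{lem}

\begin{proof}
The operator $1-L$ is elliptic, so $w\in H^3$. The supremum defining $[f]_T^2$ is attained at $w$, and $[f]_T^2=\la f,w\ra=\|w\|_T^2$. Differentiating the resolvent, we get
\[
\frac{d}{dt}[f]_T^2=2\la\ptl_tf,w\ra-\int(\ptl_tT)\nabla w\cdot\nabla w\,dx .
\]
Since $\dv u=0$ and $f=w-Lw$,
\begin{align*}
-2\la u\cdot\nabla f,w\ra&=2\la f,u\cdot\nabla w\ra=2\int T\nabla w\cdot\nabla(u\cdot\nabla w)\,dx\\
&=\int\big((\nabla u)T+T(\nabla u)^*-u\cdot\nabla T\big)\nabla w\cdot\nabla w\,dx .
\end{align*}
Now insert $\ptl_tf=g-\kappa f-u\cdot\nabla f$ and use \eqref{eq:T}. All terms that contain $u$ cancel, and there remains
\[
\frac{d}{dt}[f]_T^2=2\la g,w\ra-2\kappa\|w\|_T^2+\kappa\int T\nabla w\cdot\nabla w\,dx-\mu\|\nabla w\|_0^2\le2\la g,w\ra .\qedhere
\]
\end{proof}

For a smooth matrix field $T\ge0$, let $K_2$ be the largest operator norm of the matrices $\ptl_a\ptl_bT(x)$. Oleinik's inequality (see \cite{OR}, or \cite[Lemma 5.1]{DTZ}) states that, for every symmetric matrix $H$ and every $k$,
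\begin{equation}\label{oleinik}
\big(\ptl_kT^{jl}H_{jl}\big)^2\le2dK_2\,T^{jl}H_{jb}H_{lb}.
\end{equation}
We recall the argument, to exhibit the constant. Write $H=\sum_ih_i\,e_i\otimes e_i$ in an orthonormal basis. Each function $g_i=Te_i\cdot e_i$ is nonnegative and satisfies $|\ptl_k^2g_i|\le K_2$, so $(\ptl_kg_i)^2\le2K_2g_i$. The Cauchy--Schwarz inequality for $\sum_ih_i\ptl_kg_i$ gives \eqref{oleinik}.

We need the following dual version.

\begin{lem}\label{lem:dual}
For smooth $T\ge0$, smooth $v$ and every $k$,
\[
\big[\dv\big((\ptl_kT)\nabla v\big)\big]_T\le C\big(K_2+K_2^{1/2}\big)\|\nabla v\|_0,
\]
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
In this proof subscripts denote partial derivatives, and we omit $dx$. Let $w$ be smooth with mean $\bar w$, and solve $\Delta z=w-\bar w$. Then $\|\nabla^2z\|_0\le\|w\|_0$. Put
\[
Q=\int T^{jl}z_{jab}\,z_{lab}.
\]
Inequality \eqref{oleinik} with $H=\nabla^2z_a$ gives, for all $k$ and $a$,
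\begin{equation}\label{ol2}
\big\|T^{jl}_k\,z_{jla}\big\|_0\le(2dK_2Q)^{1/2}.
\end{equation}

We first bound $Q$. Integrate by parts in $x_a$, then use the symmetry of $T$ and integrate by parts in $x_a$, $x_b$ and $x_l$:
\begin{align*}
Q&=-\int T^{jl}z_{jb}\,w_{lb}-\int T^{jl}_az_{jb}\,z_{lab}\\
&=\int T^{jl}w_jw_l+\int T^{jl}_bz_{jb}\,w_l+\frac12\int T^{jl}_{aa}z_{jb}\,z_{lb}\\
&=\int T^{jl}w_jw_l-\int T^{jl}_bz_{jlb}\,w-\int T^{jl}_{bl}z_{jb}\,w+\frac12\int T^{jl}_{aa}z_{jb}\,z_{lb}.
\end{align*}
By \eqref{ol2}, the second term on the last line is at most $C(K_2Q)^{1/2}\|w\|_0$. The last two terms are at most $CK_2\|w\|_0^2$. Therefore
\begin{equation}\label{Q}
Q\le2\int T\nabla w\cdot\nabla w+CK_2\|w\|_0^2 .
\end{equation}

Next substitute $w_l=z_{laa}$, and integrate by parts in $x_a$ and then in $x_j$:
\[
\int T^{jl}_kv_jw_l=-\int T^{jl}_{ka}v_j\,z_{la}+\int T^{jl}_{kj}v_a\,z_{la}+\int v_a\,T^{jl}_kz_{jla}.
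\]
By \eqref{ol2} and \eqref{Q}, the absolute value of the right-hand side is at most
\[
C\|\nabla v\|_0\big(K_2\|w\|_0+(K_2Q)^{1/2}\big)\le C\big(K_2+K_2^{1/2}\big)\|\nabla v\|_0\|w\|_T .\qedhere
\]
\end{proof}

We shall also use Moser's inequality \cite{KM}: if $|\gamma|+|\gamma'|=k$, then
\begin{equation}\label{moser}
\|D^\gamma g\,D^{\gamma'}h\|_0\le C\big(\|g\|_{L^\infty}\|h\|_k+\|h\|_{L^\infty}\|g\|_k\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Write $E=E_n(u,T)$ and $\Phi=\Phi(K(u,T))$.

\medskip
\noindent\emph{Step 1. The Sobolev norms.} Apply $D^\alpha$, $|\alpha|\le n$, to the first equation of \eqref{eq:F} and pair the result with $D^\alpha u$. The pressure disappears, and the viscous term is nonpositive. The commutator with $u\cdot\nabla$ is bounded by \eqref{moser}. For $|\alpha|<n$ the force term is bounded by \eqref{est:F}. Thus
\begin{equation}\label{s1}
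\frac12\frac{d}{dt}\|u\|_n^2\le\sum_{|\alpha|=n}\la D^\alpha F,D^\alpha u\ra+\Phi E .
\end{equation}
The $H^{n-1}$ estimate for \eqref{eq:T} involves at most $n$ derivatives of $u$, and the term $-\kappa T$ has the favourable sign. Hence \eqref{moser} gives
\begin{equation}\label{s2}
\frac{d}{dt}\|T\|_{n-1}^2\le\Phi E .
\end{equation}

\noindent\emph{Step 2. The remainders.} Let $|\alpha|=n$. From \eqref{eq:F} and \eqref{eq:T},
\begin{equation}\label{eq:alpha}
(D_t+\kappa)D^\alpha F=LD^\alpha u+R_\alpha,\qquad(D_t+\kappa)D^\alpha T=S_\alpha,
\end{equation}
where
\begin{align*}
R_\alpha&=\sum_{0<\beta\le\alpha}\binom\alpha\beta\Big\{\dv\big(D^\beta T\,\nabla D^{\alpha-\beta}u\big)-D^\beta u\cdot\nabla D^{\alpha-\beta}F\Big\},\\
S_\alpha&=D^\alpha\big((\nabla u)T+T(\nabla u)^*\big)-\sum_{0<\beta\le\alpha}\binom\alpha\beta D^\beta u\cdot\nabla D^{\alpha-\beta}T .
\end{align*}
For $|\beta|\ge2$ we expand
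\begin{equation}\label{expand}
\dv\big(D^\beta T\,\nabla D^{\alpha-\beta}u\big)=D^\beta F^l\,\ptl_lD^{\alpha-\beta}u+D^\beta T^{jl}\,\ptl_j\ptl_lD^{\alpha-\beta}u .
\end{equation}
Every component of $R_\alpha$ and $S_\alpha$ is then a linear combination of terms of four types.

\begin{itemize}
\item[(I)] Terms $\phi\,D^\gamma F^i$ or $\phi\,D^\gamma T^{ij}$, where $|\gamma|=n$ and $\phi$ is a first or second derivative of $u$. They come from the transport terms with $|\beta|=1$, from \eqref{expand} with $\beta=\alpha$, and from the stretching terms when all of $D^\alpha$ falls on $T$.

\item[(II)] Products $D^\gamma g\,D^{\gamma'}h$, where the triple $(g,h,|\gamma|+|\gamma'|)$ is one of
\[
(\nabla^2u,\nabla F,n-2),\qquad(\nabla^2u,\nabla T,n-2),\qquad(\nabla^3u,\nabla^2T,n-3).
\]
They come from the transport terms with $|\beta|\ge2$, from \eqref{expand} with $2\le|\beta|\le n-1$, and from the stretching terms when $D^\alpha$ is shared by the two factors.

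\item[(III)] Terms $\dv((\ptl_kT)\nabla D^\gamma u^i)$ with $|\gamma|=n-1$. They occur only in $R_\alpha$.

\item[(IV)] Terms $T^{jl}\ptl_lD^\alpha u^i$. They occur only in $S_\alpha$.
\end{itemize}

We bound the norm $[\,\cdot\,]_T$ of each type. For (I) use Lemma \ref{lem:norm}(b), noting that $\|\phi\|_{W^{1,\infty}}\le CK$. For (II) use Lemma \ref{lem:norm}(a), \eqref{moser} and \eqref{est:F}, noting that $\|g\|_{L^\infty}+\|h\|_{L^\infty}\le CK$. For (III) use Lemma \ref{lem:dual}, and for (IV) use Lemma \ref{lem:norm}(c). Altogether,
\begin{equation}\label{s3}
[R_\alpha]_T+[S_\alpha]_T\le\Phi E^{1/2}.
\end{equation}

\noindent\emph{Step 3. The cancellation.} Let $w_\alpha=(1-L)^{-1}D^\alpha F$, componentwise. Then
\[
\la LD^\alpha u,w_\alpha\ra=\la D^\alpha u,w_\alpha\ra-\la D^\alpha u,D^\alpha F\ra,\qquad\|w_\alpha\|_0\le\|w_\alpha\|_T\le E^{1/2}.
\]
Lemma \ref{lem:dt}, together with \eqref{eq:alpha} and \eqref{s3}, gives
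\[
\frac12\frac{d}{dt}[D^\alpha F]_T^2\le-\la D^\alpha F,D^\alpha u\ra+\Phi E,\qquad\frac12\frac{d}{dt}[D^\alpha T]_T^2\le\Phi E .
\]
Sum these over $|\alpha|=n$ and add \eqref{s1} and one half of \eqref{s2}. The terms $\la D^\alpha F,D^\alpha u\ra$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Put $v=u_1-u_2$, $\tau=T_1-T_2$, $F_i=\dv T_i$ and $f=\dv\tau$. Let $D_t$ and $L$ be formed with $u_1$ and $T_1$. Subtracting the equations, we obtain
\begin{align*}
D_tv+\nabla(p_1-p_2)&=f+\nu_1\Delta v-v\cdot\nabla u_2+(\nu_1-\nu_2)\Delta u_2,\\
(D_t+\kappa_1)f&=Lv+R,\\
(D_t+\kappa_1)\tau&=S,
\end{align*}
where
\begin{align*}
R={}&f^l\ptl_lu_2+\tau^{jl}\ptl_j\ptl_lu_2-v\cdot\nabla F_2-(\kappa_1-\kappa_2)F_2,\\
S={}&(\nabla v)T_1+T_1(\nabla v)^*+(\nabla u_2)\tau+\tau(\nabla u_2)^*-v\cdot\nabla T_2\\
&-(\kappa_1-\kappa_2)T_2+(\mu_1-\mu_2)I .
\end{align*}
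Define
\[
Y=\|v\|_0^2+[f]_{T_1}^2+[\tau]_{T_1}^2,\qquad\omega=|\kappa_1-\kappa_2|+|\mu_1-\mu_2|+|\nu_1-\nu_2|.
\]
By Lemma \ref{lem:norm}(a)--(c), $[R]_{T_1}+[S]_{T_1}\le\Phi(K_0)(Y^{1/2}+\omega)$.

The components of $f$ and $\tau$ have the regularity required in Lemma \ref{lem:dt}. We apply that lemma to them, and pair the equation for $v$ with $v$. As in Step 3 above, the two occurrences of $\la f,v\ra$ cancel, so
\[
Y'\le\Phi(K_0)(Y+\omega^2).
\]
By Lemma \ref{lem:norm}(a), $Y(0)\le\|v(0)\|_0^2+C\|\tau(0)\|_1^2$ and $\|v\|_0^2+\|\tau\|_{-1}^2\le\Phi(K_0)Y$. Gronwall's inequality finishes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem:packet}}

The idea is that the Cauchy data of an elliptic equation cannot be arbitrary. It is familiar from nonlinear versions of the Lax--Mizohata theorem; see M\'etivier \cite{Me} and Lerner, Morimoto and Xu \cite{LMX}. We use divergence-free wave packets, which do not see the pressure.

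\medskip
\noindent\emph{Step 1. The maps $\ell_N$.} Choose a point $x_0$ and a unit vector $\xi$ with $T_0(x_0)\xi\cdot\xi=-c^2$, $c>0$. Choose a unit vector $e\perp\xi$, and a real function $\chi\in C_c^\infty(\{|x|<1\})$ with $\|\chi\|_{L^2}=1$. Write $\ptl_\xi=\xi\cdot\nabla$ and $\ptl_e=e\cdot\nabla$. For $N\in\mathbb{N}$ define, in a chart centred at $x_0$,
\[
\psi_N=N^{d/4}\chi\big(N^{1/2}(x-x_0)\big)\,e^{iN\xi\cdot(x-x_0)},\qquad
\phi_N=\frac1{iN}\big(e\,\ptl_\xi\psi_N-\xi\,\ptl_e\psi_N\big).
\]
Then $\dv\phi_N=0$ and $\|\phi_N\|_0\to1$. For each multi-index $\gamma$,
\begin{equation}\label{packet}
\big\|D^\gamma\phi_N-(iN\xi)^\gamma\phi_N\big\|_0\le C_\gamma N^{|\gamma|-1/2}.
\end{equation}
Set
\[
\ell_N(u_0)=N^{1/2}\la\ptl_\xi^mu_0,\phi_N\ra .
\]
The fields $N^{-m}\overline{\phi_N}$ are divergence-free and bounded in $H^m$. By \eqref{packet}, $|\la\ptl_\xi^m(N^{-m}\overline{\phi_N}),\phi_N\ra|\to1$. Taking real and imaginary parts, we see that $\|\ell_N\|\to\infty$.

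\medskip
\noindent\emph{Step 2. The differentiated equations.} Let $(u,T)$ be a solution on $[0,t_1]$. From now on, constants may depend on this solution but not on $N$. Put $U=\ptl_\xi^mu$ and $V=\ptl_\xi^mF$. These are bounded in time with values in $L^2$ and $H^{-1}$, respectively. By \eqref{eq:F},
\begin{equation}\label{eq:UV}
D_tU+\nabla\ptl_\xi^mp=V+r_1,\qquad D_tV=LU+r_2 .
\end{equation}
The commutator $r_1$ is bounded in $L^2$ by \eqref{moser}.

The remainder $r_2$ is the sum of $-\kappa V$ and a linear combination of the $R_\alpha$ in \eqref{eq:alpha} with $|\alpha|=m$. The Leibniz expansions extend to the present regularity by approximation. Terms of type (I) are products of a Lipschitz function and an element of $H^{-1}$. Terms of type (II) lie in $L^2$, and terms of type (III) are divergences of $L^2$ fields. Hence $r_2$ is bounded in $H^{-1}$. Positivity of $T$ plays no role here.

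\medskip
\noindent\emph{Step 3. The unstable mode.} Let $N\ge t_1^{-2}$ and $0\le t\le N^{-1/2}$. Put $b=u_0(x_0)$ and $\phi(t,x)=\phi_N(x-tb)$. Since $u$ and $T$ are Lipschitz in $(t,x)$, on the support of $\phi$ we have
\[
|u-b|+|T-T_0(x_0)|\le CN^{-1/2}.
\]
Now $D_t\phi=(u-b)\cdot\nabla\phi$ and $L\phi=T^{jl}\ptl_j\ptl_l\phi+F\cdot\nabla\phi$. Therefore \eqref{packet} yields
\begin{gather*}
\|\phi\|_1\le CN,\qquad\|D_t\phi\|_0\le CN^{1/2},\qquad\|D_t\phi\|_1\le CN^{3/2},\\
\|L\phi-c^2N^2\phi\|_0\le CN^{3/2}.
\end{gather*}
Let $y=\la U,\phi\ra$ and $z=\la V,\phi\ra$, so that $|y|\le C$ and $|z|\le CN$. Testing \eqref{eq:UV} with the divergence-free field $\phi$, we find
\begin{align*}
y'&=z+\la r_1,\phi\ra+\la U,D_t\phi\ra=z+O(N^{1/2}),\\
z'&=\la U,L\phi\ra+\la r_2,\phi\ra+\la V,D_t\phi\ra=c^2N^2y+O(N^{3/2}).
\end{align*}
The function $g=y+z/(cN)$ thus satisfies $|g|\le C$ and $|g'-cNg|\le CN^{1/2}$. Integrating $(e^{-cNt}g)'$ over $[0,N^{-1/2}]$, we obtain
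\[
|g(0)|\le Ce^{-c\sqrt N}+CN^{1/2}\int_0^\infty e^{-cNt}\,dt\le CN^{-1/2}.
\]
Finally, $|z(0)|\le C$ because $T_0\in H^{m+1}$. It follows that $|y(0)|\le CN^{-1/2}$, that is, $|\ell_N(u_0)|\le C$ for all $N\ge t_1^{-2}$. This proves Lemma \ref{lem:packet}. \qed

\end{document}
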